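\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bn}{\mathbf n}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Internal modes of the cubic--quintic ground state]{On the location and number of the internal modes of the 3D cubic--quintic ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the matrix linearization of the three-dimensional cubic--quintic Schr\"odinger equation at its ground state of frequency $\omega=\frac3{16}-\epsilon$. Chen and Yang showed that, for small $\epsilon$, internal modes occur in a range of angular momenta of length comparable to $\epsilon^{-1}$. We locate every internal mode with a uniform relative error $\cO(\epsilon)$. The modes form one capillary branch, which starts with Rayleigh's frequencies of a liquid drop, and a family of acoustic branches given by Bessel zeros. We find the angular-momentum cutoff up to $\cO(\epsilon)$ and show that the total number of modes is $\frac{3(\sqrt5-2)^{3/2}}{2048\pi}\epsilon^{-3}+\cO(\epsilon^{-2})$. We also prove that there are no embedded eigenvalues beyond the thresholds for all but finitely many $\omega$ on the whole branch $(0,\frac3{16})$.
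\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A small perturbation of a stable solitary wave splits into a part that disperses and a part that stays trapped. The trapped part oscillates at the frequencies of the internal modes, the eigenvalues of the linearized operator in the gap of its essential spectrum. Since the work of Soffer and Weinstein \cite{SW}, these oscillations are known to lose energy through nonlinear resonance with the continuum. The general theory of this mechanism, as in \cite{Cu}, takes two pieces of spectral information as input: the list of internal frequencies and the absence of embedded eigenvalues.

\medskip
We address both for the equation
\[
i\partial_tu=-\Delta u-|u|^2u+|u|^4u,\qquad (t,x)\in\R\times\R^3 .
\]
For $0<\omega<\frac3{16}$ it has a standing wave $e^{i\omega t}Q_\omega$, where $Q_\omega$ is the positive radial decaying solution of $-\Delta Q+\omega Q-Q^3+Q^5=0$; see \cite{KOPV,LRN}. The linearized operator is
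\[
\cL_\omega=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
\begin{aligned}L_+&=-\Delta+\omega-3Q_\omega^2+5Q_\omega^4,\\ L_-&=-\Delta+\omega-Q_\omega^2+Q_\omega^4 .\end{aligned}
\]
Its essential spectrum is $\{i\tau:\tau\in\R,\ |\tau|\ge\omega\}$. We call $\tau\in(0,\omega)$ an \emph{internal frequency} if $i\tau$ is an eigenvalue. We write $\cL^{(\ell)}$ and $L_\pm^{(\ell)}$ for the radial operators attached to one spherical harmonic of degree $\ell$. Multiplicity means the dimension of the eigenspace.

Let $\epsilon=\frac3{16}-\omega$ be small. Then $Q_\omega$ is almost constant on a ball of radius of order $\epsilon^{-1}$ and drops to zero across a layer of width of order one \cite{LRN}. Chen and Yang \cite{CY} described the discrete spectrum of the scalar operator $L_+$ in this regime. It consists of one eigenvalue in each sector $\ell\le\ell_\epsilon=\frac3{16\epsilon}+\cO(1)$, and they located these eigenvalues with relative error $\cO(\epsilon)$. For the matrix operator they proved that $\cL^{(\ell)}$ has an internal mode exactly when $\ell\le\widetilde\ell_0$, where $c\epsilon^{-1}\le\widetilde\ell_0\le C\epsilon^{-1}$ with unspecified constants. Their theorem gives neither the frequencies nor their number.

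\medskip
Heuristically, the soliton is a liquid drop. It should carry sound waves in its interior and capillary waves on its surface, the latter with Rayleigh's frequencies \cite{Ray} at long wavelength. This picture is familiar in physics, where it rests on formal or numerical arguments. See \cite{Co,KNS} for Q-balls, \cite{HL} for quantum droplets, and \cite{Koz,AAA} for the two-dimensional cubic--quintic equation. We prove it uniformly up to the edge of the gap. There the wavelength is comparable to the width of the layer, and the sharp-interface approximation no longer applies.

The capillary waves are governed by a one-dimensional operator without small parameters. Set
\begin{equation}\label{planar}
\rho=\frac1{1+e^{2x}},\qquad
\begin{aligned}h_+&=-\partial_x^2+1-12\rho+15\rho^2,\\ h_-&=-\partial_x^2+1-4\rho+3\rho^2,\end{aligned}\qquad
\cA^0_\nu=\begin{pmatrix}h_+&-\nu\\-\nu&h_-\end{pmatrix}.
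\end{equation}
Define $K(\nu)\ge0$ by $K(\nu)^2=-\inf\operatorname{spec}\cA^0_\nu$. We show in Section~\ref{sec:planar} that $K$ has an inverse $\Omega$ on $[0,\infty)$, and that $k_c:=K(1)$ satisfies $0.84<k_c<1$. With $(F,G)$ the $L^2$-normalized ground state of $\cA^0_1$, put
\[
\beta_c=\frac{3k_c}4-\frac12+k_c\int_\R x(F^2+G^2)\,dx+\frac1{k_c}\int_\R\bigl[(F-G)^2-\rho(3F^2+G^2)\bigr]dx .
\]
Let $j_{\ell,n}$ be the $n$-th positive zero of $J_{\ell+1/2}$, and set
\[
D_\ell(t)=\#\{n\ge1:j_{\ell,n}<t\},\qquad k_a=(\sqrt5-2)^{1/2},\qquad R_0=\frac3{16\epsilon}.
\]

\begin{thm}\label{thm:main}
For sufficiently small $\epsilon$, the internal frequencies of $\cL^{(\ell)}$, in increasing order and with multiplicity, are a capillary frequency $\tau_{\ell,0}$, when it is present, followed by $N_\ell\ge0$ acoustic frequencies $\tau_{\ell,1},\dots,\tau_{\ell,N_\ell}$. The following hold, with constants independent of $\epsilon$, $\ell$ and $n$.
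\begin{enumerate}
\item[(i)] There is a real number $\ell_c=k_cR_0+\beta_c+\cO(\epsilon)$ such that $\tau_{\ell,0}$ is present if and only if $2\le\ell<\ell_c$. In this range
\[
\tau_{\ell,0}=\omega\,\frac{\sqrt{(\ell-1)(\ell+2)}}{\ell}\;\Omega\Bigl(\frac\ell{R_0}\Bigr)\bigl(1+\cO(\epsilon)\bigr).
\]
\item[(ii)] We have $D_\ell(k_aR_0-C)\le N_\ell\le D_\ell(k_aR_0+C)$, and for $1\le n\le N_\ell$,
\[
\tau_{\ell,n}=\omega\,\frac{j_{\ell,n}}{R_0}\sqrt{4+\frac{j_{\ell,n}^2}{R_0^2}}\;\bigl(1+\cO(\epsilon)\bigr).
\]
\item[(iii)] There is a real number $\ell_+=R_0-\frac14+\cO(\epsilon)$ such that $L_+^{(\ell)}$ has an eigenvalue below $\omega$ if and only if $\ell<\ell_+$.
\end{enumerate}
\end{thm}

Parts (i) and (iii) give $\widetilde\ell_0=\lceil\ell_c\rceil-1$ and $\ell_\epsilon=\lceil\ell_+\rceil-1$. Each of the two cutoffs in \cite{CY} is therefore determined exactly, unless the corresponding main term lies within $\cO(\epsilon)$ of an integer. Since $k_a<0.49$, the sectors between $k_aR_0+C$ and $\ell_c$ carry exactly one mode.

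\begin{cor}\label{cor:main}
The number of internal frequencies of $\cL_\omega$ on $L^2(\R^3)^2$, with multiplicity, is
\[
\frac{3(\sqrt5-2)^{3/2}}{2048\,\pi}\,\epsilon^{-3}+\cO(\epsilon^{-2}).
\]
Moreover, $\tau_{\ell,0}^2=\frac{16}3\ell(\ell-1)(\ell+2)\epsilon^3(1+\cO(\ell\epsilon))$. The smallest internal frequency is $\tau_{2,0}=\sqrt{128/3}\,\epsilon^{3/2}(1+\cO(\epsilon))$.
\end{cor}

In particular, the lowest mode reaches the continuum only through a harmonic of order $\epsilon^{-3/2}$. Our second theorem concerns the whole branch of ground states.

\begin{thm}\label{thm:emb}
\begin{enumerate}
\item[(i)] For every $\omega\in(0,\frac3{16})$ and $\ell\ge1$, the operator $\cL^{(\ell)}$ has no eigenvalue $i\tau$ with $\tau\in\R$, $|\tau|>\omega$, and its internal frequencies are simple.
\item[(ii)] For all but finitely many $\omega\in(0,\frac3{16})$, the operator $\cL^{(0)}$ has no such eigenvalue either.
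\item[(iii)] For small $\epsilon$, the internal frequencies of $\cL^{(0)}$ are simple, and all eigenvalues of $\cL_\omega$ are purely imaginary.
\end{enumerate}
\end{thm}

Thus, for small $\epsilon$, Theorem~\ref{thm:main} lists all eigenvalues of $\cL_\omega$ other than $0$ and possibly $\pm i\omega$. Embedded eigenvalues were excluded in one dimension by Collot, Germain and Pacherie \cite{CGP}, for the three-dimensional cubic equation by Li and Yang \cite{LY}, and for energy-subcritical and critical powers by Kim \cite{Kim}. A numerical study of the cubic--quintic case is in \cite{AS}. Part (i) is a small variation of the sign argument in \cite{Kim}. The radial argument of \cite{Kim} uses that $L_+-L_-$ is increasing in $r$, which fails here, and the new content is (ii). We do not know whether the finite exceptional set is empty. We do not treat the thresholds $\pm i\omega$ or the Fermi Golden Rule.

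\medskip
We now outline the proof. We count internal frequencies by the Morse index of a self-adjoint system of two Schr\"odinger operators. The main step shows that this index is one more than that of a Dirichlet problem on a ball whose radius is known up to $\cO(1)$. It rests on the fact that the planar layer binds exactly one wave and has no resonance, which we reduce to the positivity of a cubic polynomial. The capillary branch is then located by trial functions. At long wavelength these are built from the exact solutions generated by translations and by harmonic phases. For Theorem~\ref{thm:emb}(ii) we show that an infinite family of radial embedded eigenvalues would continue analytically to small $\omega$, where it can be excluded.

Section~\ref{sec:profile} refines the asymptotics of $Q_\omega$, and Section~\ref{sec:planar} treats the planar operator. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:modes}, and Theorem~\ref{thm:emb} in Section~\ref{sec:emb}.

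\section{Asymptotics of $Q_\omega$}\label{sec:profile}

\subsection{Normalization}
Let $s=\frac12+\sqrt{\frac1{16}+\epsilon}$, $\delta=2-\frac3{2s}$ and $b=1-2\delta$. The range $0<\omega<\frac3{16}$ corresponds to $0<\delta<\frac12$, and
\[
\delta^{-1}=R_0+\tfrac54+\cO(\epsilon).
\]
Writing $Q_\omega(r)=\sqrt s\,q(sr/\sqrt3)$, we get
\[
q''+\frac2rq'=N(q):=q(1-q^2)(b-3q^2).
\]
The operators $L_\pm$ become $\frac\omega b(-\Delta+V_\pm)$, where
\[
V_+=b-3(3+b)q^2+15q^4,\qquad V_-=b-(3+b)q^2+3q^4 .
\]
At $q=1$ we have $V_-=0$ and $V_+=a:=4+4\delta$.

Let $P=\rho^{1/2}$. Then $\rho'=-2\rho(1-\rho)$, $P'=-P(1-\rho)$ and $h_-P=h_+P'=0$. Changing variables to $\rho$ gives
\begin{equation}\label{integrals}
\int P'^2=\frac14,\quad\int xP'^2=\frac18,\quad\int\rho P'^2=\frac1{12},\quad\int P|P'|=\frac12,\quad\ip{h_-P',P'}=\frac16 .
\end{equation}
The normalization is chosen so that $P$ is the classical explicit front of the damped equation
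\begin{equation}\label{front}
P''+2\delta P'=N(P).
\end{equation}
Denote by $V_\pm^0$ the potentials of $h_\pm$. For small $\delta$, define $R$ by $q(R)=P(0)$ and put $x=r-R$, $\sigma=r/R$. The functions $P$, $\rho$ and $V^0_\pm$ are always evaluated at $x$.

We use the following results of Lewin and Rota Nodari \cite[Theorems 2--4]{LRN}, stated in our variables.
\begin{itemize}
\item For every $\delta$, the positive solution $q$ is unique, $0<q<1$, $q'<0$ for $r>0$, and $-\Delta+V_+$ has no radial kernel.
\item As $\omega\to0$, $\|q\|_\infty\to0$.
\item As $\delta\to0$, $\delta R\to1$ and $\|q-P\|_{L^\infty(r>0)}\to0$.
\end{itemize}
Until the end of Section~\ref{sec:modes}, $\delta$ is small.

\subsection{Comparison}
Let $\cA=-\partial_x^2+M$ on an interval, where $M$ is bounded below and is either scalar or a symmetric matrix with nonpositive off-diagonal entries. Suppose that $\Phi,\Psi\in H^1$ satisfy, componentwise, $\Phi>0$, $\cA\Phi>0$ and $|\cA\Psi|\le\cA\Phi$, and that $|\Psi|\le\Phi$ at the finite endpoints. Then $|\Psi|\le\Phi$. Indeed, the ground-state substitution with $\Phi$ shows that $\cA$ is positive on $H^1_0$, and one tests with $(\pm\Psi-\Phi)_+$. We call this the comparison principle.

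\begin{lem}\label{barrier}
Let $0<\gamma\le\frac12$ and $w=e^{-\gamma|x|}$. On each half-line $\pm x>0$ there is $\phi$ with $w\le\phi\le Cw$ and $h_+\phi\ge w/2$, where $C$ is independent of $\gamma$. On $x>0$ the same is true for $h_-$.
\end{lem}
\begin{proof}
Let $(h,f)$ be $(h_+,|P'|)$ or $(h_-,P)$. For a fixed large $L$ we have $hw\ge w/2$ when $|x|\ge L$, and $hw\ge-Cw$ everywhere. The function $\zeta=f\,\bigl|\int_0^x(L-|t|)_+f(t)^{-2}dt\bigr|$ satisfies $0\le\zeta\lesssim e^{-|x|}$ and $h\zeta=f^{-1}\mathbf 1_{|x|<L}$. Take $\phi=w+C\zeta$.
\end{proof}

\subsection{The profile to second order}
\begin{prop}\label{profile}
We have $R=\delta^{-1}-\frac12+\cO(\delta)=R_0+\frac34+\cO(\epsilon)$, and
\begin{gather}
|q-\mathbf 1_{x<0}|+\frac{|q'|}{\min(r,1)}\lesssim e^{-3|x|/4},\label{tails}\\
|q-P|+|q'-P'|\lesssim\delta^2e^{-|x|/2}.\label{close}
\end{gather}
\end{prop}
\begin{proof}
\emph{Step 1: the tails.} Fix $L$ large. For $x\le-L$, the function $y=r(1-q)$ satisfies $y''\ge y$ and $y(0)=0$. Hence $y\le R\sinh r/\sinh(R-L)$. Since $R/(1+r)\lesssim\ip x$, this gives $1-q\lesssim e^{-3|x|/4}$. The bound for $q'$ follows from $r^2q'=\int_0^rt^2N(q)\,dt$. For $x\ge L$ we have $(rq)''=V_-rq\ge\frac9{16}rq$. This gives the bound for $q$ and, after one integration, for $q'$.

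\smallskip\noindent
\emph{Step 2: the difference.} Put $u=q-P$, $\|u\|_*=\sup e^{|x|/2}(|u|+|u'|)$ and $d=|R^{-1}-\delta|$. By \eqref{front},
\[
-u''+\widetilde Vu=\Bigl(\frac2r-2\delta\Bigr)q'+2\delta u',\qquad\widetilde V=\int_0^1N'(P+tu)\,dt .
\]
Here $\widetilde V-V_+^0\to0$ uniformly. By \eqref{tails}, the right-hand side is $\cO((d+\delta^2+\delta\|u\|_*)e^{-|x|/2})$. Also $u=0$ at $x=0$, and $|u|\lesssim e^{-3R/4}$ at $x=-R$. Lemma~\ref{barrier} with $\gamma=\frac12$ and the comparison principle bound $u$ on both sides of $x=0$. The equation then bounds $u''$, and interpolation bounds $u'$. Absorbing $\delta\|u\|_*$, we obtain $\|u\|_*\lesssim d+\delta^2$.

\smallskip\noindent
\emph{Step 3: the radius.} Multiplying the equation by $q'$ gives
\[
\int_0^\infty\frac{q'^2}r\,dr=-\frac12\int_0^{q(0)}N=\frac\delta4+\cO(e^{-3R/4}).
\]
By \eqref{integrals}, the left-hand side is $\frac1{4R}-\frac1{8R^2}+\cO(\delta^3+\delta\|u\|_*)$. Thus $d\lesssim\delta^2+\delta d$, so $d\lesssim\delta^2$ and \eqref{close} holds. The same identity now reads $R^{-1}-\frac12R^{-2}=\delta+\cO(\delta^3)$.
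\end{proof}

As a consequence,
\begin{equation}\label{pot}
V_+=V_+^0-2\delta(1-3\rho)+\cO(\delta^2e^{-|x|/2}),\qquad V_-=V_-^0-2\delta(1-\rho)+\cO(\delta^2e^{-|x|/2}).
\end{equation}

\section{Discrete spectrum of the planar operator}\label{sec:planar}

We use the factorizations
\[
h_-=S^*S,\quad S=\partial_x+1-\rho;\qquad h_+=B^*B,\quad B=\partial_x+1-3\rho;\qquad \tilde h:=BB^*=-\partial_x^2+1+3\rho^2 .
\]
The one for $h_+$ appears in \cite{CY}. They show that $h_\pm\ge0$, and that $h_+\ge1$ on $\{P'\}^\perp$. For $0\le\nu\le1$, the essential spectrum of $\cA^0_\nu$ starts at $-\kappa_0$, where
\[
\kappa_0=\kappa_0(\nu)=\sqrt{4+\nu^2}-2,\qquad\kappa_0(\kappa_0+4)=\nu^2 .
\]

\subsection{The capillary dispersion relation}
\begin{lem}\label{ground}
For $0<\nu\le1$ we have $K(\nu)^2>\kappa_0(\nu)$. The function $K$ is an increasing bijection of $[0,\infty)$, and its inverse satisfies
\begin{equation}\label{doubling}
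\Omega(k)\le\Omega(tk)\le t^2\Omega(k),\qquad t\ge1 .
\end{equation}
Moreover, $0.84<k_c<1$.
\end{lem}
\begin{proof}
For $\Psi=(4\nu^{-1}P',P')$, \eqref{integrals} and $\kappa_0\le\nu^2/4$ give
\[
\ip{(\cA^0_\nu+\kappa_0)\Psi,\Psi}\le1-2+\tfrac16+\tfrac1{16}<0 .
\]
The function $K^2$ is a supremum of affine functions, so it is convex. It vanishes at $0$ and is positive on $(0,1]$. This gives the bijectivity and \eqref{doubling}.

The form of $\cA^0_1+1$ is $\ip{h_+F,F}+\ip{h_-G,G}+\|F-G\|^2$. It is positive for $(F,G)\ne0$ because $P\notin L^2$, so $k_c<1$. Finally, take $F=G=\rho^\alpha(1-\rho)^{t-\alpha}$ with $t=(\sqrt{10}-1)/2$ and $2\alpha=2/t-1$. Then $\frac12(h_++h_-)F=(1-4\alpha^2)F$, so $k_c\ge2\alpha=(4\sqrt{10}-5)/9>0.84$.
\end{proof}

Thus $-K(\nu)^2$ is an isolated eigenvalue for $0<\nu\le1$. As the off-diagonal entries are negative, it is simple, with a normalized eigenfunction $\Psi_\nu$ whose components are positive. This eigenfunction and its derivative decay exponentially, uniformly for $\nu$ in compact subsets of $(0,1]$.

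\subsection{No second wave and no resonance}
The limit at $-\infty$ of the matrix potential of $\cA^0_\nu+\kappa_0$ has eigenvalues $0$ and $4+2\kappa_0$. Let $z$ be the component of $\Psi=(F,G)$ along the second eigenvector. The quadratic form $\cQ^0_\nu$ of $\cA^0_\nu+\kappa_0$ is finite on
\[
\mathcal X=\{\Psi:\ \Psi'\in L^2(\R),\ \Psi\in L^2(\R_+),\ z\in L^2(\R_-)\}.
\]
By Hardy's inequality, $\cQ^0_\nu(\Psi)$ is the limit of its values on smooth cutoffs of $\Psi$.

\begin{prop}\label{nores}
Let $0\le\nu\le1$ and $\Psi=(F,G)\in\mathcal X$, with $\ip{F,P'}=\ip{G,P'}=0$. If $\cQ^0_\nu(\Psi)\le0$, then $\Psi=0$.
\end{prop}
\begin{proof}
It suffices to prove that
\begin{equation}\label{coer}
\cQ^0_\nu(\Psi)\ge c\int(1-\rho)G^2\qquad\text{for }\Psi\in H^1,\ G\perp P'.
\end{equation}
Indeed, \eqref{coer} extends to $\mathcal X$ by cutting off and restoring the orthogonality with a small multiple of $P'$. It gives $G=0$. Then $z$ is a nonzero multiple of $F$, so $F\in H^1$, and $\ip{(h_++\kappa_0)F,F}\le0$ forces $F=0$.

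\smallskip\noindent
\emph{Step 1: reduction to a local form.} Since $\tilde h\ge1$, we can write $G=B^*\phi$ with $\phi\in H^2$. For $\nu>0$, minimizing over $F$ gives
\begin{align*}
\cQ^0_\nu(\Psi)&\ge\|SG\|^2+\kappa_0\|G\|^2-\nu^2\ip{(h_++\kappa_0)^{-1}G,G}\\
&=\|SB^*\phi\|^2+\Bigl\langle\frac{\kappa_0\tilde h(\tilde h-4)}{\tilde h+\kappa_0}\phi,\phi\Bigr\rangle .
\end{align*}
The function $t/(t+\kappa_0)$ is increasing. Hence $\kappa_0t(t-4)/(t+\kappa_0)\ge\vartheta(t-4)$, where $\vartheta=4\kappa_0/(4+\kappa_0)\le4(\sqrt5-2)^2$. As $3\vartheta<0.7$ and $\tilde h-4\ge-3(1-\rho^2)$, we get
\[
\cQ^0_\nu(\Psi)\ge\|SB^*\phi\|^2-0.7\int(1-\rho^2)\phi^2 .
\]
For $\nu=0$ this inequality is immediate.

\smallskip\noindent
\emph{Step 2: positivity.} We have $SB^*=-\partial_x^2-2\rho\partial_x+Y$ with $Y=(1-\rho)(1+3\rho)$. Integration by parts gives
\begin{align*}
\|SB^*\phi\|^2&=\int\phi''^2+(4\rho+2Y)\phi'^2+\bigl(Y^2-Y''+2(\rho Y)'\bigr)\phi^2\\
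&=\int\phi''^2+(2+8\rho-6\rho^2)\phi'^2+(1-\rho)(1-7\rho+51\rho^2-45\rho^3)\phi^2 .
\end{align*}
The coefficient of $\phi'^2$ is at least $2$. With $g=\rho(1-\rho)(2\rho-1)$, the inequality $\|\phi'+g\phi\|^2\ge0$ yields
\[
\int\phi'^2\ge\int(g'-g^2)\phi^2\ge\int(1-\rho)(2\rho-13\rho^2+13\rho^3)\phi^2 .
\]
Therefore
\[
\cQ^0_\nu(\Psi)\ge\int\phi'^2+(1-\rho)\bigl(0.3-5.7\rho+38\rho^2-32\rho^3\bigr)\phi^2 .
\]
On $[0,\frac14]$ the cubic is at least $0.3-5.7\rho+30\rho^2>\frac1{40}$. On $[\frac14,1]$ it is at least $0.3$, because the concave function $-5.7+38\rho-32\rho^2$ is positive at both endpoints. Since $|G|\le|\phi'|+2|\phi|$, \eqref{coer} follows.
\end{proof}

\section{Internal modes of the matrix operator}\label{sec:modes}

\subsection{Reduction to a Morse index}
For real $\Lambda\ge0$ and $\nu>0$, let
\[
H_\pm=-\partial_r^2+\frac\Lambda{r^2}+V_\pm,\qquad\cA_{\Lambda,\nu}=\begin{pmatrix}H_+&-\nu\\-\nu&H_-\end{pmatrix}.
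\]
Their quadratic forms $E_\pm$ and $\cQ_{\Lambda,\nu}$ are taken on $H^1_0(0,\infty)$ and $H^1_0(0,\infty)^2$. For $\Lambda=\ell(\ell+1)$, multiplication by $r$ and the substitution $(F,G)\mapsto(F,iG)$ identify $\ker\cA_{\Lambda,\nu}$ with the eigenspace of $\cL^{(\ell)}$ for $i\omega\nu/b$.

The positive function $\psi=rq$ solves $H_-\psi=\Lambda r^{-2}\psi$. The positive function $\psi_+=\sigma|q'|$ satisfies
\begin{equation}\label{psiplus}
H_+\psi_+=(\Lambda-2)r^{-2}\psi_+,\qquad(1+\sigma^{-2})\psi_+\lesssim e^{-|x|/2}.
\end{equation}
Hence $E_-(G)\ge\Lambda\|G/r\|^2$ and $E_+(F)\ge(\Lambda-2)\|F/r\|^2$. If $0\ne(F,G)\in\ker\cA_{\Lambda,\nu}$, then
\begin{equation}\label{krein}
\nu\ip{F,G}=E_-(G)>0,
\end{equation}
since $E_-(G)=0$ would give $H_-G=0$, then $F=0$, then $G=0$.

Let $\iota(\Lambda,\nu)$ be the Morse index of $\cQ_{\Lambda,\nu}$. It is nondecreasing in $\nu$, because $\cQ_{\Lambda,t\nu}(F,G/t)\le\cQ_{\Lambda,\nu}(F,G)$ for $t\ge1$. It is left continuous, because negativity on a finite-dimensional space is an open condition. For $\nu<b$, the essential spectrum of $\cA_{\Lambda,\nu}$ is $[b-\nu,\infty)$. By \eqref{krein}, $\partial_\nu\cQ_{\Lambda,\nu}=-2\ip{F,G}$ is negative definite on the kernel. First-order perturbation theory therefore gives
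\begin{equation}\label{jump}
\iota(\Lambda,\nu+0)-\iota(\Lambda,\nu)=\dim\ker\cA_{\Lambda,\nu},\qquad0<\nu<b .
\end{equation}

\subsection{The acoustic modes}
Let $0<\nu\le b$, and define $\kappa=\kappa(\nu)>0$ by $\kappa(\kappa+a)=\nu^2$, so that $\kappa\le\nu^2/4$. The matrix $\left(\begin{smallmatrix}a&-\nu\\-\nu&0\end{smallmatrix}\right)$ has eigenvalues $-\kappa$ and $a+\kappa$. Let $\bn$ be the unit eigenvector in the direction $(\nu/(a+\kappa),1)$, which belongs to $-\kappa$. Write $\Psi=(F,G)=y\bn+z\bn^\perp$. Then
\begin{equation}\label{split}
\begin{aligned}
\cQ_{\Lambda,\nu}(\Psi)={}&\int_0^\infty\Bigl(|\Psi'|^2+\frac\Lambda{r^2}|\Psi|^2+\Psi\cdot U\Psi\Bigr)+\int_0^R\bigl((a+\kappa)z^2-\kappa y^2\bigr)\\
&+\int_R^\infty\bigl((b-\nu)|\Psi|^2+\nu(F-G)^2\bigr),
\end{aligned}
\end{equation}
where $|U|\lesssim e^{-3|x|/4}$ by \eqref{tails}.

Let $D(\sqrt\kappa X)$ be the Morse index of $-\partial_r^2+\Lambda r^{-2}-\kappa$ on $H^1_0(0,X)$. By scaling, it depends only on $\Lambda$ and $\sqrt\kappa X$. We have $D(t)=0$ if $t\le\pi$ or $t^2\le\Lambda$, and $D=D_\ell$ if $\Lambda=\ell(\ell+1)$.

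\begin{prop}\label{count}
There is a constant $C$ such that, for all $\Lambda\ge0$ and $0<\nu\le b$,
\[
D\bigl(\sqrt\kappa(R-C)\bigr)\le\bigl(\iota(\Lambda,\nu)-1\bigr)_+\le D\bigl(\sqrt\kappa(R+C)\bigr).
\]
\end{prop}

We need two lemmas. The first shows that a perturbation near the boundary only moves the radius by a bounded amount. For $L\ge1$ fixed, put $X=R-L$, $p=1-\frac12e^{-(X-r)/2}$ and
\[
\mathfrak t(y)=\int_0^X\Bigl(p\,y'^2+\Bigl(\frac\Lambda{r^2}-\kappa\Bigr)y^2\Bigr)dr+L^{-2}y(X)^2,\qquad y(0)=0 .
\]

\begin{lem}\label{scalar}
The Morse index of $\mathfrak t$ is at most $D(\sqrt\kappa(R+C))$, where $C=C(L)$. If $\tilde p=1+Ae^{-(R-r)/2}$ with $A\ge0$ fixed, then $\int_0^R(\tilde p\,y'^2+(\Lambda r^{-2}-\kappa)y^2)$ has Morse index at least $D(\sqrt\kappa(R-C))$ on $H^1_0(0,R)$, where $C=C(A)$.
\end{lem}
\begin{proof}
If $\Lambda\ge\kappa X^2$, then $\mathfrak t\ge0$. Otherwise use the variable $\xi=\int_0^rp^{-1}$, which satisfies $r\le\xi\le r+2$. The integral in $\mathfrak t$ becomes $\int(y_\xi^2+p(\Lambda r^{-2}-\kappa)y^2)\,d\xi$, and
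\[
(1-p)\Bigl(\frac\Lambda{r^2}-\kappa\Bigr)\le(1-p)\Bigl(1-\frac{r^2}{X^2}\Bigr)\frac\Lambda{r^2}\le\frac CR\,\frac\Lambda{r^2}.
\]
Extend $y$ linearly to zero on an interval of length $L^2$ beyond $\xi(X)$. This costs $L^{-2}y(X)^2$ in $\int y_\xi^2$, and $\Lambda\xi^{-2}<\kappa$ on that interval. Hence
\[
\mathfrak t(y)\ge\Bigl(1-\frac CR\Bigr)\int\Bigl(y_\xi^2+\frac\Lambda{\xi^2}y^2\Bigr)d\xi-\kappa\int y^2d\xi
\]
on $H^1_0(0,\xi(X)+L^2)$, which proves the first claim.

For the second we may assume $\Lambda<\kappa R^2$. Now $\xi=\int_0^r\tilde p^{-1}$ satisfies $r-2A\le\xi\le r$. The same computation gives $\tilde p(\Lambda r^{-2}-\kappa)\le(1+C/R)\Lambda\xi^{-2}-\kappa$, and the claim follows.
\end{proof}

The second lemma transfers Proposition~\ref{nores} to the sphere.

\begin{lem}\label{transfer}
Let $L$ be a sufficiently large integer and $\eta=L^{-3}$. Suppose that $\delta<\eta$, $R^{-1}\le\nu\le b$, $\Lambda\ge(\kappa-\eta)R^2$ and $\ip{F,r^{-2}\psi_+}=0$. Then
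\[
\cQ_{\Lambda,\nu}(\Psi)+\nu^2R^2\ip{\psi_+,G}^2\ge\mathfrak t(y).
\]
\end{lem}
\begin{proof}
The difference of the two sides is nondecreasing in $\Lambda$, so we may assume $\Lambda\le\kappa R^2$. By \eqref{split}, the difference equals
\begin{equation}\label{diff}
\mathcal P+\int\Psi\cdot U\Psi+\int_X^R\Bigl(\frac\Lambda{r^2}-\kappa\Bigr)y^2-L^{-2}y(X)^2,
\end{equation}
where $\mathcal P$ is the following sum of nonnegative terms:
\begin{align*}
\mathcal P={}&\int_0^X(1-p)y'^2+\int_X^\infty y'^2+\int_0^\infty z'^2+\int_0^R\Bigl(a+\kappa+\frac\Lambda{r^2}\Bigr)z^2\\
&+\int_R^\infty\Bigl(\Bigl(b-\nu+\frac\Lambda{r^2}\Bigr)|\Psi|^2+\nu(F-G)^2\Bigr)+\nu^2R^2\ip{\psi_+,G}^2 .
\end{align*}
Suppose that \eqref{diff} is negative along a sequence with $L\to\infty$. Normalize $\mathcal P+|\Psi(R)|^2=1$. By Cauchy--Schwarz, $|\Psi|^2\lesssim\ip x$ for $x\ge-L$, and $|\Psi|^2\lesssim e^{|x|/2}$ everywhere. So the last two terms of \eqref{diff} are bounded below by $-C\eta L^2-CL^{-1}\to0$.

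Along a subsequence, $\nu\to\bar\nu\in[0,1]$, and both $\kappa$ and $\Lambda/R^2$ tend to $\kappa_0(\bar\nu)$. Also $\Psi\to\bar\Psi=(\bar F,\bar G)$ in the variable $x$, locally uniformly and weakly in $H^1_{\rm loc}$. Dominated convergence applies to $\int\Psi\cdot U\Psi$, to $\ip{\psi_+,G}$ and to $\ip{F,\sigma^{-2}\psi_+}$. In particular $\ip{\bar F,P'}=0$. If $\bar\Psi=0$, then $\mathcal P\to0$ and $\Psi(R)\to0$, contrary to the normalization. Hence $\bar\Psi\ne0$.

Since $1-\bar\nu+\kappa_0(\bar\nu)>0$ and $\nu R\ge1$, lower semicontinuity gives $\bar\Psi\in\mathcal X$ and
\[
\cQ^0_{\bar\nu}(\bar\Psi)+\ip{\bar G,P'}^2\le0 .
\]
If $\bar\nu>0$, then $\nu R\to\infty$ and $\mathcal P\le1$ force $\ip{\bar G,P'}=0$. If $\bar\nu=0$, the same follows from $\cQ^0_0\ge0$. This contradicts Proposition~\ref{nores}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Write $\cQ=\cQ_{\Lambda,\nu}$. We use the Hardy inequality
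\begin{equation}\label{hardy}
\int_0^Te^{-(T-r)/2}y^2\le16\int_0^Te^{-(T-r)/2}y'^2,\qquad y(T)=0 .
\end{equation}
Fix $L$ large, and $\eta$ as in Lemma~\ref{transfer}. It suffices to prove the upper bound for $\nu\ge R^{-1}$. Indeed, at $\nu=R^{-1}$ it says that $\iota\le1$, and $\iota$ is monotone.

\smallskip\noindent
\emph{Step 1: the upper bound for $\Lambda\ge(\kappa-\eta)R^2$.} Write $F=\alpha\psi_++F_1$ with $F_1\perp r^{-2}\psi_+$, and put $\gamma=\ip{\psi_+,G}$. By \eqref{psiplus},
\[
\cQ(F,G)=(\Lambda-2)\frac{\alpha^2}{R^2}\int q'^2\,dr-2\nu\alpha\gamma+\cQ(F_1,G).
\]
Since $\int q'^2\le\frac12$, on the hyperplane $\alpha=-\nu R^2\gamma$ this is at least $\nu^2R^2\gamma^2+\cQ(F_1,G)$. Now apply Lemma~\ref{transfer} to $(F_1,G)$, and then Lemma~\ref{scalar}.

\smallskip\noindent
\emph{Step 2: the upper bound for $\Lambda<(\kappa-\eta)R^2$.} Restrict to the hyperplane $y(X)=0$. On $(0,X)$ we have $|U|\le Ce^{-3L/4}e^{-(X-r)/2}$. By \eqref{hardy}, and since $L$ is large, the part of \eqref{split} on $(0,X)$ is at least $\mathfrak t(y)$. The remaining part is at least
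\[
\int_{-L}^\infty\bigl(|\Psi'|^2-C_Le^{-3|x|/4}|\Psi|^2\bigr)dx .
\]
This fixed form has a finite Morse index $n_0$, by Bargmann's bound. Thus $\iota\le1+n_0+D(\sqrt\kappa(R+C))$. For $r\ge R$ we have $\kappa-\Lambda r^{-2}\ge\eta$. By Sturm comparison, increasing $C$ by $(n_0+1)\pi/\sqrt\eta$ increases $D$ by at least $n_0$, which absorbs this term.

\smallskip\noindent
\emph{Step 3: the lower bound.} We may assume $\Lambda<\kappa R^2$. Let $\Psi_0=(4\nu^{-1}\psi_+,\psi_+)$. By \eqref{psiplus}, \eqref{integrals} and Proposition~\ref{profile},
\begin{align*}
\cQ(\Psi_0)&=\Bigl(\frac{16}{\nu^2}+1\Bigr)\frac{\Lambda-2}{R^2}\int q'^2+\int(V_--V_+-8)\psi_+^2\\
&\le1+\tfrac1{16}+\tfrac16-2+\cO(\delta)<-\tfrac12 .
\end{align*}
The first component of $\bn$ is at most $\nu/4$, so $|\bn\cdot\cA_{\Lambda,\nu}\Psi_0|\lesssim(1+\sigma^{-2})\psi_+\lesssim e^{-|x|/2}$. For $y\in H^1_0(0,R)$ and $t\in\R$, Cauchy--Schwarz gives
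\[
\cQ(t\Psi_0+y\bn)\le-\frac{t^2}4+\int_0^R\Bigl(y'^2+\Bigl(\frac\Lambda{r^2}-\kappa+Ce^{-|x|/2}\Bigr)y^2\Bigr).
\]
We conclude by \eqref{hardy} and the second part of Lemma~\ref{scalar}.
\end{proof}

\subsection{The capillary modes: short waves}
Fix $\chi_0\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$, and let $\chi=\chi_0(x/R)$. Define
\[
\Lambda_*(\nu)=\sup_{\Psi\ne0}\frac{-\cQ_{0,\nu}(\Psi)}{\|\Psi/r\|^2},\qquad\Lambda_+=\sup_{F\ne0}\frac{\int((b-V_+)F^2-F'^2)}{\|F/r\|^2}.
\]
Then $\iota(\Lambda,\nu)\ge1$ if and only if $\Lambda<\Lambda_*(\nu)$. Likewise, $H_+$ has spectrum below $b$ if and only if $\Lambda<\Lambda_+$.

\begin{prop}\label{short}
Fix $\nu_0\in(0,1)$. Uniformly for $\nu_0b\le\nu\le b$, we have $\Lambda_*(\nu)=R^2K(\nu/b)^2+\cO(R)$. Moreover,
\[
\sqrt{\Lambda_*(b)}=k_cR_0+\beta_c+\tfrac12+\cO(\epsilon),\qquad\sqrt{\Lambda_+}=R_0+\tfrac14+\cO(\epsilon).
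\]
\end{prop}
\begin{proof}
\emph{Step 1: a trial function is accurate to $\cO(1)$.} This is Temple's argument \cite{Te}. Let $\cN(\Psi)=R^2\|\Psi/r\|^2$. Let $\Psi^0$ be the multiple of $\chi\Psi_{\nu/b}$ with $\cN(\Psi^0)=1$, and define $\Lambda^0$ by $\cQ_{\Lambda^0,\nu}(\Psi^0)=0$. By \eqref{pot} and the decay of $\Psi_{\nu/b}$,
\[
\Lambda^0=R^2K(\nu/b)^2+\cO(R),\qquad|\cQ_{\Lambda^0,\nu}(\Psi^0,\Phi)|\lesssim\delta\,\cN(\Phi)^{1/2}\quad\text{for all }\Phi .
\]
By Lemma~\ref{ground}, there is a fixed $g>0$ with $\Lambda^0-gR^2\ge\kappa(R+C)^2$. By Proposition~\ref{count}, the form $\cQ'=\cQ_{\Lambda^0,\nu}-g\cN$ then has Morse index at most one. Since $\cQ'(\Psi^0)=-g$, any $\Psi$ can be written as $t\Psi^0+\Phi$ with $\cQ'(\Psi^0,\Phi)=0$, and then $\cQ'(\Phi)\ge0$. Also $|t|=|\cQ'(\Psi^0,\Psi)|/g\lesssim\cN(\Psi)^{1/2}$. Hence
\[
\cQ_{\Lambda^0,\nu}(\Psi)\ge-C\delta|t|\cN(\Phi)^{1/2}+g\cN(\Phi)\ge-C\delta^2\cN(\Psi).
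\]
This proves $\Lambda^0\le\Lambda_*(\nu)\le\Lambda^0+C$.

\smallskip\noindent
\emph{Step 2: the edge of the gap.} Let $\nu=b$ and $\Psi_1=(F,G)$. Set $\bar x=\int x|\Psi_1|^2$ and $I=\int((F-G)^2-\rho(3F^2+G^2))$. By \eqref{pot},
\[
-\cQ_{0,b}(\chi\Psi_1)=k_c^2+2\delta I+\cO(\delta^2),\qquad\|\chi\Psi_1/r\|^2=(R+\bar x)^{-2}(1+\cO(\delta^2)).
\]
Thus $\sqrt{\Lambda_*(b)}=k_c(R+\bar x)+I/k_c+\cO(\delta)$. Now insert $R=R_0+\frac34+\cO(\epsilon)$.

\smallskip\noindent
\emph{Step 3: the scalar operator.} For $\Lambda\ge R^2/4$, \eqref{pot} gives $H_+-b\ge h_+-1$, and the latter has Morse index one. So Step 1 applies to $H_+-b$ with the trial function $\chi P'$. By \eqref{integrals} we get $\Lambda_+=(R+\frac12)^2(1-2\delta)+\cO(1)$, and hence $\sqrt{\Lambda_+}=R-\frac12+\cO(\delta)$.
\end{proof}

\subsection{The capillary modes: long waves}
Let $\ell\ge2$ and $\Lambda=\ell(\ell+1)$. Suppose that $k:=\ell/R\le k_0$, where $k_0$ is a small constant. Note that $\delta\lesssim k$ and $k/\ell\approx\delta$. Put
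\[
\theta=\frac{\sqrt{\Lambda-2}}\ell\in[1,2],\qquad\psi_-=\sigma^{\ell+1}q,\qquad w=\begin{cases}e^{kx/2},&x<0,\\ e^{-x/4},&x>0 .\end{cases}
\]
Then $\theta^2-1\le1/\ell$ and $\int w^2\lesssim k^{-1}$. Direct computation gives
\begin{equation}\label{exact}
H_+\psi_+=\theta^2k^2\sigma^{-2}\psi_+,\qquad H_-\psi_-=2k\sigma^{\ell-1}\psi_+ .
\end{equation}
By Proposition~\ref{profile}, $\psi_-\lesssim w$ and $\sigma^{\ell-1}\psi_+\lesssim e^{-|x|/2}$, and
\begin{equation}\label{pairings}
\ip{\psi_+,\sigma^{-2}\psi_+}=\tfrac14+\cO(k),\qquad\ip{\psi_+,\psi_-},\ \ip{\psi_-,\sigma^{\ell-1}\psi_+}=\tfrac12+\cO(k).
\end{equation}
The same relations hold for the \emph{planar problem}, for any $0<k\le k_0$. There $H_\pm$, $\psi_+$, $\psi_-$ and $\sigma^{\ell-1}$ are replaced by $h_\pm+k^2$, $|P'|$, $e^{kx}P$ and $e^{kx}$, while $\theta$ and $\sigma^{-2}$ are replaced by $1$.

In either problem, let $\nu$ be the largest frequency at which the form is nonnegative. In the planar problem $\nu=\Omega(k)$. The trial function $(k^{-1/2}\psi_+,\psi_-)$ shows that $\nu\lesssim k^{3/2}$. At this frequency the kernel is spanned by a vector $(F,G)$ with positive components. Normalize it and choose $\alpha>0$ so that
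\[
F=\alpha\psi_++F_1,\qquad G=\psi_-+G_1,\qquad F_1=G_1=0\ \text{ at }x=0 .
\]

\begin{lem}\label{shape}
In both problems,
\[
\alpha\approx k^{-1/2},\qquad|F_1|\lesssim k^{3/2}w,\qquad|G_1|\lesssim kw,\qquad\nu^2=\theta^2k^3(1+\cO(k)).
\]
In the planar problem we also have $|F_1'|\lesssim k^{3/2}w$ and $|G_1'|\lesssim k^2w+ke^{-|x|/4}$.
\end{lem}
\begin{proof}
Let $\beta=1+k^{1/2}\alpha$. By \eqref{exact},
\begin{equation}\label{rem}
\begin{aligned}
H_+F_1-\nu G_1&=\nu\psi_--\alpha\theta^2k^2\sigma^{-2}\psi_+=\cO(\beta k^{3/2}w),\\
H_-G_1-\nu F_1&=\nu\alpha\psi_+-2k\sigma^{\ell-1}\psi_+=\cO(\beta ke^{-|x|/2}).
\end{aligned}
\end{equation}
Lemma~\ref{barrier} and \eqref{pot} give $\phi_+\approx w$ with $H_+\phi_+\gtrsim w$ on each side of $x=0$. They also give $\phi_-\approx w$ with $H_-\phi_-\gtrsim w$ on $x>0$. On $x<0$ take $\phi_-=wP\zeta\approx w$, where $\zeta=1+\int_x^0e^{t/4}\rho(t)^{-1}dt$. Then
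\[
(h_-+k^2)\phi_-=w\Bigl(\frac{e^{x/4}}{4P}-k(P\zeta)'+\frac34k^2P\zeta\Bigr)\gtrsim w(e^{x/4}+k^2).
\]
The same lower bound holds for $H_-\phi_-$, since $\Lambda r^{-2}\ge k^2$ and $|V_--V_-^0|\lesssim\delta e^{x/2}$ there.

Choose $A$ large and then $k_0$ small. The vector $\beta(Ak^{3/2}\phi_+,A^2k\phi_-)$ is then a strict supersolution that dominates the right-hand sides of \eqref{rem}. By the comparison principle, $|F_1|\lesssim\beta k^{3/2}w$ and $|G_1|\lesssim\beta kw$.

Pair $H_+F=\nu G$ with $\psi_+$, and $H_-G=\nu F$ with $\psi_-$. By \eqref{exact} and \eqref{pairings},
\[
\theta^2k^2\bigl(\alpha+\cO(\beta k^{1/2})\bigr)=2\nu\bigl(1+\cO(\beta k)\bigr),\qquad2k\bigl(1+\cO(\beta k)\bigr)=\nu\bigl(\alpha+\cO(\beta k^{1/2})\bigr).
\]
The first relation gives $\beta\lesssim1+\beta k$, so $\beta\lesssim1$. The second then gives $\alpha\gtrsim k^{-1/2}$. Eliminating $\alpha$ gives the formula for $\nu^2$.

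In the planar problem, \eqref{rem} yields $|F_1''|\lesssim k^{3/2}w$ and $|G_1''|\lesssim k^3w+ke^{-|x|/4}$. We bound $F_1'$ by interpolation, and $G_1'$ by integrating from $\pm\infty$.
\end{proof}

\begin{prop}\label{long}
For $2\le\ell\le k_0R$, the lowest frequency of the spherical problem is $\theta\,\Omega(k)(1+\cO(\delta))$.
\end{prop}
\begin{proof}
Denote this frequency by $\nu_*$, and its eigenfunction by $(F_*,G_*)$. Let $\alpha,F_1,G_1$ now refer to the planar problem, and write $\Omega=\Omega(k)$. With the spherical $\psi_\pm$, define
\[
\widetilde F=\theta^{-1}\alpha\psi_++\theta\chi F_1,\qquad\widetilde G=\psi_-+\chi G_1,\qquad(\cR_+,\cR_-)=\cA_{\Lambda,\theta\Omega}(\widetilde F,\widetilde G).
\]
Let $\mathcal E_\pm=H_\pm\chi-\chi(h_\pm+k^2)$. By \eqref{exact} and the planar form of \eqref{rem},
\begin{align*}
\theta^{-1}\cR_+&=\alpha k^2(\sigma^{-2}\psi_+-\chi|P'|)-\Omega(\psi_--\chi e^{kx}P)+\mathcal E_+F_1,\\
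\cR_-&=2k(\sigma^{\ell-1}\psi_+-\chi e^{kx}|P'|)-\Omega\alpha(\psi_+-\chi|P'|)-(\theta^2-1)\Omega\chi F_1+\mathcal E_-G_1 .
\end{align*}
For $|x|\le R/2$ we have
\[
0\le e^{kx}-\sigma^\ell\le e^{kx}kx^2/R,\qquad|\Lambda r^{-2}-k^2|\lesssim k\delta(1+k|x|).
\]
By Proposition~\ref{profile}, the three differences involving $|P'|$ are $\cO(\delta e^{-|x|/4})$, and $|\psi_--\chi e^{kx}P|\lesssim\delta\ip xw$. For $|x|\ge R/4$ these bounds follow by estimating each term separately. The commutator $[\partial_x^2,\chi]f$ is $\cO(\delta|f'|+\delta^2|f|)$. Together with \eqref{pot} and Lemma~\ref{shape}, this gives
\[
|\cR_+|\lesssim k^{3/2}\delta\ip xw,\qquad|\cR_-|\lesssim k\delta e^{-|x|/4}+k^2\delta(1+k|x|)w .
\]
Lemma~\ref{shape} also gives $|F_*|\lesssim k^{-1/2}e^{-|x|/2}+k^{3/2}w$ and $|G_*|\lesssim w$. Therefore
\[
(\nu_*-\theta\Omega)\bigl(\ip{\widetilde F,G_*}+\ip{\widetilde G,F_*}\bigr)=\ip{\cR_+,F_*}+\ip{\cR_-,G_*}=\cO(k\delta).
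\]
By \eqref{pairings} and Lemma~\ref{shape}, both inner products on the left are $\gtrsim k^{-1/2}$. Hence $|\nu_*-\theta\Omega|\lesssim k^{3/2}\delta\approx\Omega\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda=\ell(\ell+1)$. For $\ell\ge2$ the operators $H_\pm$ are strictly positive, so $\iota(\Lambda,\nu)=0$ for small $\nu$. For $\ell\le1$ we have $\cQ_{\Lambda,\nu}(\psi_+,t\psi_+)<0$ for small $t>0$. With Proposition~\ref{count}, this gives
\begin{equation}\label{low}
\iota(\Lambda,\nu)=1\qquad\text{for }\ell\le1,\quad0<\nu\le R^{-1}.
\end{equation}
By \eqref{jump} and left continuity, the internal frequencies are $\tau_{\ell,n}=\omega\nu_{\ell,n}/b$, where
\[
\nu_{\ell,n}=\inf\{\nu:\iota(\Lambda,\nu)\ge n+1\},\qquad n<\iota(\Lambda,b).
\]
The value $n=0$ is omitted when $\ell\le1$. In particular $N_\ell=(\iota(\Lambda,b)-1)_+$.

Since $\kappa(b)=k_a^2+\cO(\delta)$, Proposition~\ref{count} gives the bounds on $N_\ell$. For $n\ge1$, applying it at $\nu_{\ell,n}$ and slightly above gives
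\begin{equation}\label{bessel}
\frac{j_{\ell,n}}{R+C}\le\sqrt{\kappa(\nu_{\ell,n})}\le\frac{j_{\ell,n}}{R-C}.
\end{equation}
As $\nu^2=\kappa(\kappa+a)$, this proves (ii).

Define $\ell_c,\ell_+>0$ by $\ell_c(\ell_c+1)=\Lambda_*(b)$ and $\ell_+(\ell_++1)=\Lambda_+$. Proposition~\ref{short} gives (iii) and the first assertion of (i). For $\ell\le k_0R$, the formula in (i) follows from Proposition~\ref{long} and \eqref{doubling}.

For $k_0R<\ell<\ell_c$, take $\nu_0=\Omega(k_0/2)$ in Proposition~\ref{short}. Then $\Lambda_*(\nu_0b)<\Lambda$, so $\nu_{\ell,0}\ge\nu_0b$. At $\nu_{\ell,0}$ the form is nonnegative and has a kernel, so $\Lambda=\Lambda_*(\nu_{\ell,0})$. Hence $K(\nu_{\ell,0}/b)=\ell/R+\cO(\delta)$. Since $\theta=1+\cO(\delta)$ in this range, \eqref{doubling} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The sum $\sum_\ell(2\ell+1)D_\ell(t)$ counts the Dirichlet eigenvalues below $t^2$ of the unit ball. By Weyl's law with sharp remainder \cite{Se}, it equals $\frac2{9\pi}t^3+\cO(t^2)$. The capillary modes contribute $\cO(\epsilon^{-2})$, so the total is $\frac2{9\pi}(k_aR_0)^3+\cO(\epsilon^{-2})$. The formula for $\tau_{\ell,0}^2$ follows from $\Omega(k)^2=k^3(1+\cO(k))$, proved in Lemma~\ref{shape}. Finally, $\tau_{\ell,0}$ is nondecreasing in $\ell$, and all acoustic frequencies are $\gtrsim\epsilon$.
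\end{proof}

\section{Embedded eigenvalues}\label{sec:emb}

In this section $\delta\in(0,\frac12)$ is arbitrary and $\Lambda=\ell(\ell+1)$. The lower bounds for $E_\pm$ and \eqref{krein} remain valid. Let $\gamma=\sqrt{b+\nu}$. We call $(F,G)\in\ker\cA_{\Lambda,\nu}$ a \emph{fast eigenfunction} if, as $r\to\infty$,
\[
e^{\gamma r}(F,G)\to(1,-1),\qquad e^{\gamma r}(F',G')\to-\gamma(1,-1).
\]
Let $\nu>0$, $\nu\ne b$. The equation $\cA_{\Lambda,\nu}\Psi=0$ is an integrable perturbation, at infinity, of a constant system with distinct exponents $\pm\gamma$ and $\pm\sqrt{b-\nu}$. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, it has a basis of solutions with the corresponding asymptotics. The decaying solutions thus form a space of dimension one if $\nu>b$ and two if $\nu<b$, which contains the solution of exponent $-\gamma$. So both an embedded eigenvalue and a multiple internal frequency produce a fast eigenfunction. It suffices to consider $\tau>0$, by complex conjugation.

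When $\ell=0$, put $m(r)=\int_r^\infty\psi F$, where $\psi=rq\sim ce^{-\sqrt br}$. Integrating $H_-G=\nu F$ twice from infinity, and using $\gamma>\sqrt b$, we get
\begin{equation}\label{volterra}
G(r)=-\nu\psi(r)\int_r^\infty\frac m{\psi^2}=-\nu\int_r^\infty\Gamma(r,t)F(t)\,dt,\qquad\Gamma(r,t)=\psi(r)\psi(t)\int_r^t\psi^{-2}.
\end{equation}

\subsection{Two obstructions}
\begin{lem}\label{fast}
If a fast eigenfunction exists, then $\ell=0$ and $\nu\le C$, with $C$ independent of $\delta$. For small $\delta$, moreover, $\nu\le C\sqrt\delta$.
\end{lem}
\begin{proof}
Let $(r_0,\infty)$ be the largest interval on which $F>0>G$. Replace $F$ and $G$ by zero on $(0,r_0)$. If $G(r_0)=0$, which includes the case $r_0=0$, then $E_-(G)=\nu\ip{F,G}<0$. This is impossible. So $F(r_0)=0$ and
\[
E_+(F)=\nu\ip{F,G}<0 .
\]
This forces $\ell=0$. It also gives $\|F'\|\le C\|F\|$, since $V_\pm$ are bounded uniformly in $\delta$.

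The kernel $\Gamma(r,t)$ is positive for $t>r$. It solves $\partial_t^2\Gamma=V_-\Gamma$ with $\Gamma=0$ and $\partial_t\Gamma=1$ at $t=r$. So there is a fixed $h>0$ such that, for $0\le t\le h$,
\[
\Gamma(r,r+t)\ge\frac t2,\qquad\int F(r)F(r+t)\,dr\ge\|F\|^2-t\|F\|\|F'\|\ge\frac12\|F\|^2 .
\]
By \eqref{volterra}, $E_+(F)\le-c\nu^2\|F\|^2$. On the other hand, $H_+\ge-C$ for all $\delta$. For small $\delta$ we have $H_+\ge-C\delta$, by \eqref{pot} and $h_+\ge0$.
\end{proof}

The next lemma works with the phase gradient $m/\psi^2$, as in \cite{Kim}, but uses a different factorization.

\begin{lem}\label{small}
Suppose that $W:=V_+-V_-\le0$ everywhere. Then there is no fast eigenfunction for any $\nu>0$. The hypothesis holds for small $\omega$.
\end{lem}
\begin{proof}
The last assertion follows from $W=12q^4-2(3+b)q^2$ and $\|q\|_\infty\to0$. By Lemma~\ref{fast} we may take $\ell=0$. Put
\[
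v=-\psi'/\psi,\qquad T=-\partial_r^2+W+2v',\qquad Z=\psi F-2vm=-\psi^2(m/\psi^2)' .
\]
From $v'=v^2-V_-$ and $V_-'=Wq'/q=-W(v+1/r)$ we obtain $Tv=-W/r$. Hence the positive function $f=1+rv=-rq'/q$ solves $Tf=0$. Using $F''=V_+F-\nu G$, we also find
\[
TZ=\nu\psi G-2m\,Tv=\nu\psi G+\frac{2Wm}r .
\]
Since $\nu m(0)=\ip{H_-G,\psi}=0$, we have $m=\cO(r^3)$ at the origin. So $m/\psi^2$ tends to zero at both $0$ and $\infty$, and $Z$ has a zero. For large $r$ we have $Z>0$, because $\gamma>\sqrt b$. Let $r_1>0$ be the last zero of $Z$. On $(r_1,\infty)$ we have $m>0$, then $G<0$ by \eqref{volterra}, and then $TZ<0$. This contradicts
\[
\int_{r_1}^\infty f\,TZ\,dr=f(r_1)Z'(r_1)\ge0 .\qedhere
\]
\end{proof}

\subsection{Continuation along the branch}
\begin{proof}[Proof of Theorem~\ref{thm:emb}]
Part (i) follows from Lemma~\ref{fast}. For (ii) and (iii), let $\ell=0$ unless stated otherwise.

\smallskip\noindent
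\emph{Step 1: an analytic equation.} Apply the analytic implicit function theorem to
\[
q=(-\Delta+b)^{-1}\bigl((3+b)q^3-3q^5\bigr)
\]
in the space of continuous radial functions that are $\cO(e^{-cr})$, with $0<c<\sqrt b$. The derivative is the identity plus a compact operator, and it is injective by nondegeneracy. Nearby solutions are positive by the maximum principle, so they are ground states. Thus $q$ is locally analytic in $\delta$ with values in this space.

Let $M_\infty=\left(\begin{smallmatrix}b&-\nu\\-\nu&b\end{smallmatrix}\right)$, and define $\Phi$ by
\[
\Phi(r)=e^{-\gamma r}\binom1{-1}+\int_r^\infty\frac{\sinh((t-r)\sqrt{M_\infty})}{\sqrt{M_\infty}}\begin{pmatrix}V_+(t)-b&0\\0&V_-(t)-b\end{pmatrix}\Phi(t)\,dt .
\]
The kernel is entire in $M_\infty$, and for real parameters it is bounded by $(t-r)e^{\gamma(t-r)}$. Since $V_\pm-b$ decay exponentially, the Volterra series converges, also for nearby complex parameters. So $\Phi(0)\in\R^2$ is real analytic on $(0,\frac12)\times[0,\infty)$. Let $\mathcal Z$ be its zero set in the $(\delta,\nu)$ plane. For $\nu>0$, it is the set where a radial fast eigenfunction exists.

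The set $\mathcal Z$ does not meet $\nu=0$. At such a point the first component of $\Phi$ would give a radial kernel element of $-\Delta+V_+$. By Lemmas~\ref{fast} and~\ref{small}, $\mathcal Z$ is bounded in $\nu$ and has no points with $\delta$ near $\frac12$.

\smallskip\noindent
\emph{Step 2: $\mathcal Z$ is discrete.} At a point of $\mathcal Z$, write $\Phi=(F,G)$. The function $\partial_\nu\Phi$ decays exponentially and solves $\cA_{0,\nu}\partial_\nu\Phi=(G,F)$. If it vanished at $r=0$, pairing with $\Phi$ would give $\ip{F,G}=0$, contrary to \eqref{krein}. Hence one component of $\Phi(0)$ has a nonzero $\nu$-derivative, and its zero set is locally an analytic graph over $\delta$. On this graph the other component either vanishes identically or has an isolated zero.

The set of non-isolated points of $\mathcal Z$ therefore has an open projection to the $\delta$-axis. This projection is also closed in $(0,\frac12)$, because the set is closed and bounded in $\nu$. It omits a neighborhood of $\frac12$, so it is empty.

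By Lemma~\ref{fast}, $\mathcal Z\cap\{\nu\ge b\}$ has no points with $\delta$ near $0$. This set is thus compact and discrete, hence finite. This proves (ii).

\smallskip\noindent
\emph{Step 3: small $\delta$.} By Lemma~\ref{fast}, a multiple radial frequency satisfies $\nu\lesssim\sqrt\delta$. In that range, \eqref{bessel} gives $R\sqrt{\kappa(\nu_{0,n})}=n\pi+\cO(\sqrt\delta)$. So different $n$ give different frequencies.

Finally, suppose that $H_-G=\lambda F$ and $H_+F=-\lambda G$ in some sector, with $(F,G)\ne0$ and $\lambda\ne0$. Then $E_-(G)>0$ and $E_+(F)=-(\lambda/\bar\lambda)E_-(G)$, so $\lambda$ is real or purely imaginary. If $\lambda$ is real, then $E_+(F)<0$. Hence $\ell=0$ and $F\perp\psi$, and $\cQ_{0,\nu}\le0$ on the span of $(F,0)$ and $(0,\psi)$. By the min--max principle, $\cA_{0,\nu}$ has two nonpositive eigenvalues for $0<\nu<R^{-1}$. This contradicts \eqref{jump} and \eqref{low}.
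\end{proof}

\end{document}
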